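\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title{On the Frankl--F\"uredi Conjecture for\\ $\lambda$-Intersecting Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that any two of the $m$ lines of a hypergraph share exactly $\lambda\ge1$ vertices, and that no vertex is on every line. Frankl and F\"uredi conjectured that at least $\binom m2$ pairs of vertices are collinear. We prove this, and determine the cases of equality, when $m\ge2500\lambda^2$ and when every line has at least $101\lambda$ vertices. With no restriction on $\lambda$, we prove the asymptotically sharp bound $\binom m2-O(m^{3/2})$.

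Hall conjectured that such a hypergraph has at most $k(k-1)/\lambda+1$ lines if it is $k$-uniform and $k$ is large. We give counterexamples for every $\lambda\ge5$.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} $H$ consists of a finite vertex set $V$ and a family of distinct subsets of $V$, called \emph{lines}. It is \emph{$k$-uniform} if all lines have size $k$. For a positive integer $\lambda$, it is \emph{$\lambda$-intersecting} if any two lines have exactly $\lambda$ common vertices. The $1$-intersecting hypergraphs are also known as \emph{linear intersecting} hypergraphs. We call $H$ \emph{non-trivial} if no vertex lies on all of its lines. Two distinct vertices are \emph{collinear} if some line contains both, and $\partial(H)$ denotes the number of unordered collinear pairs.

Fisher's inequality says that a non-trivial $\lambda$-intersecting hypergraph has at least as many vertices as lines. In 1991, Frankl and F\"uredi \cite{FF} proposed the following strengthening.

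\begin{conjecture}\label{cj:FF}
If $H$ is a non-trivial $\lambda$-intersecting hypergraph with $m$ lines, then $\partial(H)\ge\binom m2$.
\end{conjecture}

Symmetric designs achieve equality, and a star with $m$ edges shows that non-triviality is needed. Frankl and F\"uredi proved the case $\lambda=1$. The strongest later results that we know of are due to Chowdhury \cite{Ch}, who also surveys the classical cases in which $H$ is regular or has exactly $m$ vertices. She proved the conjecture under the hypothesis
\begin{equation}\label{e:Ch}
\sum_{e\in H}\binom{|e|}2\ge\lambda\binom m2,
\end{equation}
and obtained the uniform case for $\lambda=2$ and, apart from two line sizes, for $\lambda=3$.

In \S\ref{s:small} we prove Conjecture~\ref{cj:FF} whenever $m\ge2500\lambda^2$, and whenever all lines have at least $101\lambda$ vertices. No uniformity is assumed. In particular, for each $\lambda$ only finitely many values of $m$ remain. In \S\ref{s:all} we show that $\partial(H)\ge\binom m2-Cm^{3/2}$ for every $\lambda$, where $C$ is an absolute constant. So the conjecture is asymptotically true in full generality. We do not obtain the exact bound outside the two ranges above.

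For $k$-uniform hypergraphs, \eqref{e:Ch} says that $m\le k(k-1)/\lambda+1$. Stanton and Mullin conjectured that this always holds in the non-trivial case. Hall \cite{Ha} proved it for $\lambda\le2$ and found exceptions for each $\lambda\ge3$. The following amended form is due to him (see \cite{Ch}).

\begin{conjecture}\label{cj:Hall}
If $k$ is sufficiently large in terms of $\lambda$, then a non-trivial $k$-uniform $\lambda$-intersecting hypergraph has at most $k(k-1)/\lambda+1$ lines.
\end{conjecture}

In \S\ref{s:con} we show that Conjecture~\ref{cj:Hall} fails for all $\lambda\ge5$. Hence \eqref{e:Ch} cannot settle Conjecture~\ref{cj:FF} even for long lines of equal size.

Our approach resembles, in outline, the work of Franceti\'c, Herke, McKay and Wanless \cite{FHMW} on Ryser's conjecture for linear intersecting hypergraphs. They count vertex--line incidences and pairs of lines, derive a quadratic inequality that a counterexample must satisfy, and use it to confine the degrees to a few cases. We also derive a quadratic inequality, using weighted degrees. The weights, the associated projection matrix and the complementation of vertices are classical tools, going back to Connor \cite{Co}, Ryser \cite{Ry} and Woodall \cite{Wo}. The gap between small and large degrees is Deza's idea \cite{De}, and an unweighted second moment count of collinear pairs underlies Chowdhury's theorem. What we add is a weighting of the pairs that loses nothing when $H$ has $m$ vertices.

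\subsection{Notation}

Throughout \S\ref{s:main}, $H$ is a non-trivial $\lambda$-intersecting hypergraph with lines $e_1,\dots,e_m$, and every vertex lies on a line. Put $n_i=|e_i|-\lambda$. Then $n_i\ge1$, since a line of size $\lambda$ would be contained in all the others. We also put $e_0=\emptyset$ and $n_0=\lambda$, so that
\begin{equation}\label{e:dist}
|e_i\bigtriangleup e_j|=n_i+n_j\qquad\text{for distinct }i,j\in[0,m]=\{0,1,\dots,m\}.
\end{equation}
Let $w_i=1/n_i$, let $w(T)=\sum_{i\in T}w_i$, and let $R=w([0,m])$.

A \emph{labelling} assigns to each vertex $x$ a set $T_x$, which is either $\{i:x\in e_i\}$ or its complement in $[0,m]$. The \emph{standard} labelling always makes the first choice. Given a labelling, define
\[
D_i=\{x:i\in T_x\},\qquad d_x=w(T_x),\qquad t_x=1-d_x/R,\qquad p_x=d_xt_x .
\]
In the standard labelling $D_i=e_i$, and $d_x$ is the weighted degree of $x$. Note that $0<t_x<1$ and that $p_x$ does not depend on the labelling. We write
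\[
B=\sum_xp_x^2,\qquad\sigma=\sum_xp_x(1-p_x).
\]
Sums over $x\ne y$ are over ordered pairs. A \emph{clique} is a set of pairwise collinear vertices, and a \emph{neighbour} of $x$ is a vertex collinear with $x$.

\section{The Frankl--F\"uredi conjecture}\label{s:main}

We first derive an inequality that any counterexample to Conjecture~\ref{cj:FF} must satisfy. We then apply it for small $\lambda$ and for arbitrary $\lambda$.

\subsection{General properties}

\begin{lemma}\label{l:proj}
In any labelling, the matrix $P$ with entries $P_{xy}=w(T_x\cap T_y)-d_xd_y/R$ is an orthogonal projection of rank $m$. Moreover:
\begin{itemize}
\item[(i)] $0<p_x\le1$, $\ \sum_xp_x=B+\sigma=m$, and $\sum_{y:y\ne x}P_{xy}^2=p_x(1-p_x)$.
\item[(ii)] Either $|V|=m$ and $\partial(H)=\binom m2$, or else $|V|>m$ and $\sigma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the line--vertex incidence matrix. Then $AA^T=\mathrm{diag}(n_1,\dots,n_m)+\lambda J$, where $J$ is the all-ones matrix. Its inverse has entries $\delta_{ij}w_i-w_iw_j/R$. So in the standard labelling $P=A^T(AA^T)^{-1}A$, the projection onto the row space of $A$. Complementing $T_x$ multiplies row $x$ and column $x$ of $P$ by $-1$, which preserves this property of being a rank $m$ projection. Since $P_{xx}=p_x$, part (i) follows.

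If $|V|=m$ then $P=I$, so $w(T_x\cap T_y)>0$ for all $x\ne y$. In the standard labelling this says that $V$ is a clique. Otherwise $|V|>m$, and some $p_x$ is less than $1$.
\end{proof}

Given a labelling, let $f(u)=2u-u^2$ and define
\begin{gather*}
Z_{xy}=R\,t_xt_y\,w(T_x\cap T_y),\qquad a_i=\sum_{x\in D_i}t_xp_x,\qquad b_i=\sum_{x\in D_i}t_x(1-p_x),\\
\Gamma_i=4Ra_i+\sigma-2B-(R^2+4R+1).
\end{gather*}
The numbers $a_i$ and $b_i$ are non-negative. Counting incidences gives $\sum_iw_ia_i=B$ and $\sum_iw_ib_i=\sigma$.

\begin{theorem}\label{t:quad}
In any labelling,
\begin{equation}\label{e:quad}
\sum_{x\ne y}f(Z_{xy})\ge m(m-1)+\sum_{i=0}^mw_ib_i\Gamma_i .
\end{equation}
\end{theorem}

\begin{proof}
We have $Z_{xy}=p_xp_y+Rt_xt_yP_{xy}$. So the left side of \eqref{e:quad} is $F_1+2F_2-F_3$, where
\[
F_1=\sum_{x\ne y}f(p_xp_y),\qquad F_2=R\sum_{x\ne y}t_xt_yP_{xy}(1-p_xp_y),\qquad F_3=R^2\sum_{x\ne y}t_x^2t_y^2P_{xy}^2 .
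\]
Lemma~\ref{l:proj}(i) gives $F_3\le R^2\sigma$. Since $m^2-B^2=\sigma(2B+\sigma)$ and $\sum_xp_x^2(1-p_x^2)\le2\sigma$,
\[
F_1=2(m^2-B)-B^2+\sum_xp_x^4\ge m(m-1)+\sigma(2B+\sigma)-\sigma .
\]
To estimate $F_2$, note that every real vector $\phi$ satisfies
\[
\phi^TP\phi=\sum_iw_i\Big(\sum_{x\in D_i}\phi_x\Big)^2-\frac1R\Big(\sum_xd_x\phi_x\Big)^2 .
\]
Apply this with $\phi_x=t_x$ and with $\phi_x=t_xp_x$, subtract, and remove the terms with $x=y$. The result is
\[
F_2=R\sum_iw_i(2a_ib_i+b_i^2)-\sigma(2B+\sigma)-R\sum_xt_x^2p_x(1-p_x^2).
\]
By the Cauchy--Schwarz inequality, $R\sum_iw_ib_i^2\ge\sigma^2$. Hence $F_2\ge2R\sum_iw_ia_ib_i-2B\sigma-2R\sigma$. Adding the three estimates gives \eqref{e:quad}.
\end{proof}

\begin{corollary}\label{c:quad}
If $|V|>m$ and $\partial(H)\le\binom m2$, then in the standard labelling some $i\ge1$ satisfies
\begin{equation}\label{e:key}
m+4Ra_i\le3B+R^2+4R+1 .
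\end{equation}
\end{corollary}

\begin{proof}
We always have $f\le1$, and $Z_{xy}=0$ if $x$ and $y$ are not collinear. So the left side of \eqref{e:quad} is at most $2\partial(H)\le m(m-1)$. As $\sum_iw_ib_i=\sigma>0$ and $b_0=0$, we have $\Gamma_i\le0$ for some $i\ge1$. Now substitute $\sigma=m-B$.
\end{proof}

When $R\ge10$, let $\theta$ be the smaller root of $\theta(1-\theta/R)=1$. The other root is $R-\theta=R/\theta$. We have $1<\theta<1.13$, and $\theta^2-1=(\theta+1)\theta^2/R<3/R$. Since $p_x\le1$, the weighted degree of each vertex is either at most $\theta$ or at least $R-\theta$. We call the vertex \emph{light} or \emph{heavy} accordingly.

The next lemma will deal with hypergraphs in which many lines meet only in heavy vertices.

\begin{lemma}\label{l:cliques}
Let $K\ge2$ and $u_1,\dots,u_s\ge1$. Suppose that $C_1,\dots,C_s$ are cliques with $|C_i|\ge Ku_i$ and $|C_i\cap C_j|\le u_i+u_j$ for $i\ne j$. Then $2\partial(H)\ge\min\{sK^2/4,\,K^4/32\}$.
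\end{lemma}

\begin{proof}
Let $q_i=|C_i|(|C_i|-1)\ge K^2u_i^2/2$. For $x\ne y$, let $Y_{xy}$ be the sum of $1/q_i$ over the cliques $C_i$ that contain $x$ and $y$. Then $\sum_{x\ne y}Y_{xy}=s$, and
\[
\sum_{x\ne y}Y_{xy}^2\le\sum_i\frac1{q_i}+\sum_{i\ne j}\frac{(u_i+u_j)^2}{q_iq_j}\le\frac{2s}{K^2}+\frac{16s^2}{K^4}.
\]
At most $2\partial(H)$ of the $Y_{xy}$ are non-zero, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Hypergraphs with small $\lambda$}\label{s:small}

In this subsection we use the standard labelling. Counting the intersections of $e_i$ with all lines, and then summing over $i\ge1$ with weights $w_i$, gives
\begin{equation}\label{e:moments}
\sum_{x\in e_i}d_x=\lambda R\quad(i\ge1),\qquad\sum_xd_x^2\le\lambda R^2 .
\end{equation}
We shall show that the following three conditions are incompatible:
\begin{equation}\label{e:hyp}
\lambda\min\{R,\sqrt m\}\le m/50,\qquad|V|>m,\qquad\partial(H)\le\tbinom m2 .
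\end{equation}

\begin{lemma}\label{l:heavy}
If \eqref{e:hyp} holds, then $R\ge10$, $m\ge1400\lambda^2$, and there are exactly $\lambda$ heavy vertices.
\end{lemma}

\begin{proof}
Suppose that $R<10$. If $\sqrt m\le R$ then \eqref{e:hyp} gives $\sqrt m\ge50$, which is impossible. So $1<\lambda R\le m/50$. Hence $B\le\lambda R^2<m/5$ and $R^2+4R+1\le14R+1\le0.3m$. This contradicts \eqref{e:key}, so $R\ge10$.

Let $h$ be the number of heavy vertices, and put $g=\lambda-h$. By \eqref{e:moments}, $h\le\lambda\theta^2$. Using $p_x\le d_x$ for light vertices and $p_x\le1$ for heavy ones, we get
\begin{equation}\label{e:B}
B\le\lambda R^2-h(R-\theta)^2+h\le gR^2+2\theta hR\le gR^2+3\lambda R .
\end{equation}

Suppose that $g\ge1$. By \eqref{e:moments}, the light vertices on each line have total weighted degree at least $gR$. They satisfy $t_x\ge1-\theta/R=1/\theta$, so for all $i\ge1$,
\[
a_i\ge gR/\theta^2\ge gR-2\theta g .
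\]
Also $n_i=\sum_{x\in e_i}t_x\ge a_i$ by \eqref{e:moments}. Therefore $m=\sum_{i\ge1}w_in_i\ge(R-1)R/\theta^2\ge0.7R^2$. Thus $R\le1.2\sqrt m$, and so $\lambda R\le0.024m$. But \eqref{e:key} and \eqref{e:B} give
\[
m\le(1-g)R^2+8\theta gR+9\lambda R+4R+1<23\lambda R<m,
\]
a contradiction.

Hence $g\le0$, and now \eqref{e:key} and \eqref{e:B} give $m\le9\lambda R+1.41R^2$. If $R\le0.75\sqrt m$, then the right side is at most $0.18m+0.8m$. So $R>0.75\sqrt m$, and \eqref{e:hyp} yields $\lambda\le\sqrt m/37.5<R/28$. In particular $m\ge1400\lambda^2$. Finally, $h\le\lambda\theta^2<\lambda+3\lambda/R<\lambda+1$, so $g=0$.
\end{proof}

\begin{lemma}\label{l:none}
No $H$ satisfies \eqref{e:hyp}.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $X$ be the set of $\lambda$ heavy vertices. For $i\ge1$ put $u_i=|X\setminus e_i|$ and $C_i=e_i\setminus X$. Call $e_i$ \emph{exceptional} if $u_i\ge1$. Let $s$ be the number of exceptional lines, so $s\ge1$ by non-triviality.

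The other $m-s$ lines contain $X$ and are pairwise disjoint outside $X$. An exceptional line $e_i$ meets each of them in $u_i$ light vertices. Hence
\[
|C_i|\ge u_i(m-s),\qquad|C_i|\ge n_i,\qquad|C_i\cap C_j|\le u_i+u_j\quad(i\ne j).
\]
We show that $\partial(H)>\binom m2$ for every value of $s$.

\medskip\noindent\textbf{Case 1:} $s\ge m/2$. We have $\sum_{i\ge1}w_iu_i\le\sum_{x\in X}(R-d_x)\le1.13\lambda$. So at least $m/4$ exceptional lines have $w_iu_i\le4.52\lambda/m$. For these lines $|C_i|\ge u_im/(4.52\lambda)\ge8\sqrt m\,u_i$. Lemma~\ref{l:cliques} gives $2\partial(H)\ge4m^2$.

\medskip\noindent\textbf{Case 2:} $17\le s<m/2$. Lemma~\ref{l:cliques} with $K=m/2$ gives $2\partial(H)>m^2$.

\medskip\noindent\textbf{Case 3:} $2\le s\le16$. Two exceptional lines already give $2\partial(H)\ge2(m-16)(m-17)-\lambda^2>m^2$.

\medskip\noindent\textbf{Case 4:} $s=1$. By non-triviality, the exceptional line avoids $X$, so it has at least $\lambda(m-1)$ vertices. If $\lambda\ge2$, this is more than $m$. If $\lambda=1$, then the heavy vertex and the $m-1$ vertices in which the exceptional line meets the other lines form a clique of size $m$. Since $|V|>m$, there is a further vertex, and it has a neighbour.
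\end{proof}

\begin{theorem}\label{t:exact}
Let $H$ be a non-trivial $\lambda$-intersecting hypergraph with $m$ lines. Suppose that $m\ge2500\lambda^2$, or that every line has at least $101\lambda$ vertices. Then $\partial(H)\ge\binom m2$, with equality if and only if $|V|=m$.
\end{theorem}

\begin{proof}
If $m\ge2500\lambda^2$ then $\lambda\sqrt m\le m/50$. Under the second hypothesis we may assume that $m\ge100$, since otherwise a single line has more than $m$ vertices. Then $\lambda R\le1+m/100\le m/50$. In both cases the result follows from Lemma~\ref{l:none} and Lemma~\ref{l:proj}(ii).
\end{proof}

\subsection{Hypergraphs with arbitrary $\lambda$}\label{s:all}

In this subsection $m$ is larger than a suitable absolute constant, and all implied constants are absolute. We begin with bounded $R$.

\begin{lemma}\label{l:smallR}
If $R<100$, then $\partial(H)\ge\binom m2$.
\end{lemma}

\begin{proof}
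Use the standard labelling. By Lemma~\ref{l:proj}(ii) and Corollary~\ref{c:quad}, we may assume that $B\ge m/4$. Call $x$ \emph{big} if $p_x\ge1/20$, and \emph{small} otherwise. Let $N$ and $c$ be the sums of $p_x$ and of $1-p_x$ over the big vertices. There are $N+c$ big vertices, and $N\ge B-m/20\ge m/5$.

If $x\ne y$ are not collinear, then $P_{xy}=-d_xd_y/R$. Since $d_y\ge p_y$, Lemma~\ref{l:proj}(i) shows that $x$ fails to be collinear with at most $400R^2(1-p_x)/d_x$ other big vertices. In particular, at most $8000R^2c$ ordered pairs of distinct big vertices are not collinear.

We claim that each small vertex $x$ has at least $2mp_x$ neighbours. If $d_x\ge1/(2\sqrt m)$, then $x$ has at least $m/5-O(\sqrt m)\ge m/10$ big neighbours, which is enough. Otherwise, a line $e_i$ through $x$ provides at least $n_i\ge1/d_x\ge4md_x$ neighbours.

The values $p_x$ of the small vertices sum to $m-N$. Therefore
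\[
2\partial(H)\ge(N+c)(N+c-1)-8000R^2c+2m(m-N)\ge N(N-1)+2m(m-N)\ge m(m-1).\qedhere
\]
\end{proof}

\subsubsection{Complementing the heavy vertices}

From now on $R\ge100$, so $\theta^2<1.03$. We use the labelling in which exactly the heavy vertices are complemented. Thus $d_x\le\theta$ and $t_x\ge1/\theta$ for every $x$. The set $D_0$ consists of the heavy vertices. It is a clique, because two weighted degrees with sum greater than $R$ must involve a common line.

We have $D_i=e_i\bigtriangleup D_0$, so \eqref{e:dist} also holds for the sets $D_i$. Put $\eps_i=(|D_i|-n_i)/2$ and $E=\sum_iw_i\eps_i$. Then
\begin{equation}\label{e:eps}
|D_i\cap D_j|=\eps_i+\eps_j\quad(i\ne j),\qquad\sum_{x\in D_i}d_x=1+R\eps_i+E,\qquad\sum_xd_x^2=R(1+2E),
\end{equation}
where each identity follows from the previous one by summing with weights. The last one shows that $E\ge-1/2$, and hence
\begin{equation}\label{e:size}
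|D_i|\ge R\eps_i/\theta .
\end{equation}
Call an index $i\in[0,m]$ \emph{low} if $\eps_i\le0$. All other indices have $\eps_i\ge1/2$. Let $z$ be the number of low indices, and write $\eps_i^+=\max\{\eps_i,0\}$.

\begin{lemma}\label{l:Gamma}
We have $\sum_{x\ne y}f(Z_{xy})\ge m(m-1)+R^2\sum_iw_ib_i\eps_i^+-2z(m+R^2)$.
\end{lemma}

\begin{proof}
By \eqref{e:eps}, $a_i\ge\theta^{-2}(1+R\eps_i+E)$. Next, $1-p_x=(\theta-d_x)(R-\theta-d_x)/R$, so
\[
0\le t_x-1/\theta=(\theta-d_x)/R\le(1-p_x)/97 .
\]
As $d_x^2\le\theta^2p_x$, it follows that $d_x^2(t_x^2-\theta^{-2})\le p_x(1-p_x)/2$. Summing over $x$ gives
\[
B\le\theta^{-2}R(1+2E)+\sigma/2 .
\]
The terms involving $E$ and $\sigma$ now cancel in $\Gamma_i$, leaving
\[
\Gamma_i\ge4\theta^{-2}R^2\eps_i-(R^2+4R+1).
\]
If $i$ is not low, this is at least $R^2\eps_i$. If $i$ is low, then $w_ib_i\le w_i|D_i|\le1$, and $\Gamma_i\ge-2(m+R^2)$ by its definition. Now apply Theorem~\ref{t:quad}.
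\end{proof}

In the present labelling, $Z_{xy}$ can be positive for a pair that is not collinear. The next lemma shows that the middle term in Lemma~\ref{l:Gamma} pays for such pairs.

\begin{lemma}\label{l:nested}
We have $2\partial(H)\ge m(m-1)-2z(m+R^2)$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are both light or both heavy, then $f(Z_{xy})$ is at most the indicator of their being collinear. Fix a light vertex $x$. A heavy vertex $y$ is not collinear with $x$ exactly when $T_x\subseteq T_y$. Let $\nu$ be the number of such $y$, and define
\[
L_x=\sum_{y\in D_0}f(Z_{xy})-(|D_0|-\nu),\qquad\eta=\frac1{d_x}\sum_{j\in T_x}w_j\eps_j .
\]
By \eqref{e:eps}, $\sum_{y\in D_0}w(T_x\cap T_y)=d_x(\eta+\eps_0)$. Hence $0\le\nu\le\eta+\eps_0$. There are three possibilities.
\begin{itemize}
\item[(i)] $d_x\ge3/R$. Each of the $\nu$ vertices $y$ has $Z_{xy}\ge3/\theta^2>2$, so $f(Z_{xy})<0$. Thus $L_x\le0$.
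\item[(ii)] $d_x<3/R$ and $\eta\le\eps_0$. Then $\eps_0\ge0$ and $\sum_{y\in D_0}f(Z_{xy})\le2Rd_x(\eta+\eps_0)\le12\eps_0$. By \eqref{e:size}, $|D_0|-\nu\ge(R/\theta-2)\eps_0\ge12\eps_0$. Again $L_x\le0$.
\item[(iii)] $d_x<3/R$ and $\eta>\eps_0$. Then $\nu\le2\eta$, and each of the $\nu$ vertices $y$ has $f(Z_{xy})\le2Rd_x$. So $L_x\le4Rd_x\eta$. Note that $t_x(1-p_x)>0.9$ in this case.
\end{itemize}
In all three cases $L_x\le5R\,t_x(1-p_x)\sum_{j\in T_x}w_j\eps_j^+$. Summing over the light vertices, and counting each pair in both orders, we obtain
\[
\sum_{x\ne y}f(Z_{xy})\le2\partial(H)+10R\sum_jw_jb_j\eps_j^+ .
\]
Since $10R\le R^2$, the result follows from Lemma~\ref{l:Gamma}.
\end{proof}

\subsubsection{The number of low indices}

Lemma~\ref{l:nested} is useful when $z$ is small. When $z$ is large we count directly.

\begin{lemma}\label{l:manylow}
If $z>4\sqrt m$, then $\partial(H)\ge\binom{m-22}2$.
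\end{lemma}

\begin{proof}
As $z\ge2$, the first identity in \eqref{e:eps} shows that $\eps_i=0$ for every low $i$, and that every $\eps_j$ is an integer. It also shows that the sets $D_i$ with $i$ low are pairwise disjoint, so $|D_j|\ge z\eps_j$ for all $j$.

Let $s=m+1-z$ be the number of indices that are not low. If $s=0$, then $|D_0|=\lambda$ and each $x\in D_0$ has $T_x=\{0\}$. Such a vertex lies on every line, contrary to non-triviality. Thus $s\ge1$.

Since $D_0$ is a clique, we may assume that $|D_0|<m$, and hence that $\eps_0<m/z$. Put $C_0=D_0$, and $C_j=D_j\setminus D_0\subseteq e_j$ for $j\ge1$. For the $s$ indices that are not low, these cliques satisfy
\[
|C_j|\ge K\eps_j,\qquad|C_i\cap C_j|\le\eps_i+\eps_j\quad(i\ne j),\qquad\text{where }K=z-1-m/z\ge0.9z .
\]
If $s\le20$, then $K\ge m-22$ and one clique suffices. Suppose that $s\ge21$. We have $K^2\ge12m$, so $K^4/32>m^2$. Also $sK^2/4>m^2$, as is seen by treating $z\ge m/2$ and $z<m/2$ separately. Lemma~\ref{l:cliques} completes the proof.
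\end{proof}

\begin{theorem}\label{t:asym}
There is an absolute constant $C$ such that, for every $\lambda$, every non-trivial $\lambda$-intersecting hypergraph with $m$ lines satisfies $\partial(H)\ge\binom m2-Cm^{3/2}$.
\end{theorem}

\begin{proof}
By the choice of $C$ we may assume that $m$ is large. By Lemmas~\ref{l:smallR} and~\ref{l:manylow}, we may also assume that $R\ge100$ and $z\le4\sqrt m$. If $j$ is not low, then \eqref{e:size} gives $n_j\ge(R/\theta-2)\eps_j\ge R/3$. Each low index has weight at most $1$. Hence $R\le z+3(m+1)/R$, and so $R\le5\sqrt m$. Now Lemma~\ref{l:nested} gives $\partial(H)\ge\binom m2-104m^{3/2}$.
\end{proof}

\section{A counterexample to Conjecture~\ref{cj:Hall}}\label{s:con}

Our construction starts from a \emph{truncated projective plane} of prime order $q$, which is obtained from a projective plane by deleting one point and the lines through it. It has $q^2$ lines, any two of which meet in exactly one vertex. Its vertices are partitioned into $q+1$ \emph{sides} of size $q$, and each line has exactly one vertex in each side.

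\begin{theorem}\label{t:Hall}
Fix $\lambda\ge3$. For all sufficiently large $k$ there is a non-trivial $k$-uniform $\lambda$-intersecting hypergraph with $(1/4-o(1))k^2$ lines. Consequently, Conjecture~\ref{cj:Hall} is false for every $\lambda\ge5$.
\end{theorem}

\begin{proof}
Let $q$ be the largest prime with $2q+\lambda+1\le k$. By the prime number theorem, $q=(1/2-o(1))k$. Take a truncated projective plane of order $q$ with sides $V_1,\dots,V_{q+1}$, where $q+1\ge2(\lambda-1)$ since $k$ is large. Add disjoint sets of new vertices $X=\{x_1,\dots,x_{\lambda-1}\}$ and $Y$, with $|Y|=3$. Define lines of two types:
\begin{itemize}
\item[(i)] $\ell\cup X$, for each line $\ell$ of the truncated plane;
\item[(ii)] $V_{2j-1}\cup V_{2j}\cup(X\setminus\{x_j\})\cup Y$, for $1\le j\le\lambda-1$.
\end{itemize}
These have sizes $q+\lambda$ and $2q+\lambda+1$ respectively. Enlarge each of them to size $k$ using new vertices of degree $1$.

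Two lines of type (i) share $1+(\lambda-1)$ vertices. Lines of different types share $2+(\lambda-2)$ vertices, and two lines of type (ii) share $(\lambda-3)+3$ vertices. So the hypergraph is $\lambda$-intersecting. The lines of type (i) have only the vertices of $X$ in common, and each of these is missed by a line of type (ii). So the hypergraph is non-trivial. It has $q^2+\lambda-1$ lines, which exceeds $k(k-1)/\lambda+1$ when $\lambda\ge5$ and $k$ is large.
\end{proof}

\end{document}
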